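# Backward stable matrix decompositions in Quantum Optics: Takagi/Autonne, Bloch-Messiah/Euler, Iwasawa, and Williamson

Claude

*Autonomous unpublished manuscript*

**Abstract.** Houde, McCutcheon and Quesada showed how to obtain four decompositions used in quantum optics from standard linear algebra routines. With rounding errors, their constructions can lose the symplectic structure in proportion to the condition number $\kappa$ of the input. We give constructions that use the same routines, in the same precision, and prove that they avoid this loss. For the Bloch-Messiah/Euler and Williamson decompositions, the computed factors are close to exactly structured factors whose product is close to the input. All relative errors are bounded by the unit roundoff times a polynomial in the number of modes, regardless of squeezing, temperature or degeneracies. For the Iwasawa decomposition we prove an analogous bound with one factor of $1+\ln\kappa$.

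## I. Introduction

In this note we study the constructions of Ref. [1] in floating-point arithmetic and replace them with provably stable ones. A small residual is not enough for this purpose, since a factor that is far from the symplectic group describes no Gaussian unitary. We require the output to be close to an *exactly structured* decomposition of a nearby matrix. This is a mixed forward-backward form of strong stability [2,3].

The table summarizes the results. Here $\ell$ is the number of modes, $\eta$ is the accuracy of the library routines, and $\kappa$ is the condition number of the input. The second column gives worst-case lower bounds for $\eta\kappa\le1$, derived in Appendix A. The third omits polynomial factors in $\ell$.

| Decomposition | Error in Ref. [1] | Error here | Library factorizations |
|---|---|---|---|
| Takagi/Autonne | order $1$ | $\eta$ | $2$ |
| Bloch-Messiah/Euler | order $\eta\kappa$ | $\eta$ | $3$ |
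| Iwasawa | order $\eta\kappa$ | $\eta(1+\ln\kappa)$ | order $1+\ln\kappa$ |
| Williamson | order $\eta\kappa$ | $\eta$ | order $\min(\ell,1+\ln\kappa)$ |

To our knowledge, the last three guarantees are new. No extended precision is used. We do not optimize the polynomials in $\ell$, and we report no numerical tests.

In Sec. II we state the error model, and in Sec. III we collect the facts we need about the symplectic group [4].

In Sec. IV we treat the Takagi/Autonne decomposition, which defines the Schmidt modes of squeezed light. The formula of Refs. [1,5] is sensitive to the choice of a matrix square root, a point also discussed in Ref. [6]. A stable method based on unitary congruences is already known [7]. We need only a version assembled from library calls, for use as a subroutine.

In Sec. V we treat the Bloch-Messiah/Euler decomposition, which identifies the squeezing in a Gaussian unitary [8]. Exact-arithmetic constructions appear in Refs. [1,9,10]. Our use of the polar decomposition follows the idea of Gawlik, Nakatsukasa and Sutton [11] for the compact analogue, the cosine-sine decomposition.

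In Sec. VI we treat the Iwasawa decomposition. Earlier methods use a Cholesky [12] or a QR [13] decomposition, and the example in Appendix A also applies to the latter. Bujok et al. [14] prove a small residual for the related symplectic $LL^T$ factorization, which does not involve the compact factor. We borrow repeated QR decomposition from the treatment of long matrix products [15]. The additional step is to choose factors whose norms multiply exactly, so that their errors only add.

Finally, in Sec. VII we treat the Williamson decomposition, which gives the normal modes of a Gaussian state. This is our main result. The usual dense methods apply one Schur decomposition to an antisymmetric matrix built from a square root or Cholesky factor [1,16,17], and they can lose a factor of $\kappa$. Xu's method [18] avoids forming this matrix and is shown to improve the accuracy of the eigenvalues. Our bound also covers the symplectic factor. We borrow shifting and repeating an orthogonalization from Ref. [19], and deflating eigenvalues in order of size from Ref. [20]. The additional step is to remove the squeezing first with an exactly symplectic preconditioner.

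## II. Linear algebra results

### A. Notation and rounding errors

We write $\|X\|$ for the spectral norm, $X^*$ for the complex conjugate, $|X|=\sqrt{X^\dagger X}$, and $\operatorname{abs}(X)$ for the entrywise absolute value.

The notation $a\lesssim b$ means $a\le p(\ell)\,b$ for a fixed polynomial $p$, and $\mathcal O(b)$ denotes a quantity of norm $\lesssim b$. In such bounds the spectral, Frobenius and largest-entry norms are interchangeable. A number is *small* if it is below $1/p(\ell)$ for a sufficiently large fixed polynomial $p$.

We assume that there is no overflow or underflow, and that the following hold for a small $\eta$.

1. Scalar operations have relative error at most $\eta$. A matrix product $XY$ has an error bounded entrywise by $\eta\operatorname{abs}(X)\operatorname{abs}(Y)$.
2. The symmetric eigenvalue, singular-value (SVD), real Schur and QR routines are backward stable. That is, the returned unitary factors are within $\eta$ of exactly unitary matrices, which are real for real input. Together with the returned diagonal or (quasi-)triangular factor, these exactly decompose a matrix within $\eta\|X\|$ of the input $X$.

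These are the usual guarantees, with $\eta$ equal to the unit roundoff times a polynomial in $\ell$ [3,21]. We normalize QR decompositions to have a positive diagonal. Unitary polar factors are computed by multiplying the two unitaries of an SVD. A hat distinguishes a computed matrix from an exact counterpart.

### B. Perturbation bounds

We use three known results.

First, by Weyl's inequalities, a perturbation of norm $\epsilon$ moves each singular value by at most $\epsilon$. The same holds for the ordered eigenvalues when both matrices are hermitian [22].

Second, any two matrices of equal size satisfy the Araki-Yamagami inequality [23],

$$\big\||X|-|Y|\big\|_F\le\sqrt2\,\|X-Y\|_F. \tag{1}$$

Third, if a square matrix has its singular values in $[1/3,3]$, a perturbation of small norm $\epsilon$ changes its QR factors by $\mathcal O(\epsilon)$ [24].

## III. The symplectic group

A real matrix $S$ of size $2\ell$ is symplectic when its *defect* vanishes, where

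$$\mathcal E(S)=S^T\Omega S-\Omega,\qquad \Omega=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$

We use the symbol $\Omega$ in every even size. A symplectic matrix satisfies $\|S^{-1}\|=\|S\|$, so its condition number is $\|S\|^2$. The orthogonal symplectic matrices form the group $\mathrm C(\ell)$. They are the matrices

$$\iota(U)=\begin{pmatrix}\operatorname{Re}U&-\operatorname{Im}U\\ \operatorname{Im}U&\operatorname{Re}U\end{pmatrix}$$

with $U$ unitary.

### A. Complex form

Any real matrix with $\ell\times\ell$ blocks $S_{ij}$ acts on $z=x+ip$ as $z\mapsto Hz+Kz^*$, where

$$H=\tfrac12[S_{11}+S_{22}+i(S_{21}-S_{12})],\qquad K=\tfrac12[S_{11}-S_{22}+i(S_{21}+S_{12})]. \tag{2}$$

The matrix commutes with $\Omega$ exactly when $K=0$, and anticommutes with it exactly when $H=0$.

### B. Pairing columns

Let $X$ be a real $2\ell\times2k$ matrix with $k\le\ell$, and put $B=X^T\Omega X$ and $\epsilon=\eta\|X\|^2$. Suppose that $\epsilon\|B^{-1}\|$ is small. Then one real Schur decomposition gives a positive diagonal matrix $T=\Delta\oplus\Delta$ and a matrix $\hat U$, within $\eta$ of an orthogonal $U$, such that

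$$U^TBU=\Omega T+\mathcal O(\epsilon). \tag{3}$$

To see this, note that the computed Schur factor equals $U^TBU+\mathcal O(\epsilon)$, so it is antisymmetric up to $\mathcal O(\epsilon)$. Being quasi-triangular, it is within $\mathcal O(\epsilon)$ of the antisymmetric part of its diagonal blocks. If one of these blocks had zero antisymmetric part, $B$ would have a singular value $\mathcal O(\epsilon)$, contrary to the hypothesis. All blocks therefore have size two, and permuting the columns of $U$ gives Eq. (3).

We call this operation *pairing* $X$.

### C. Restoring the symplectic condition

Let $[a]$ be the mode of the index $a$, so that $[i]=[i+\ell]=i$. Call $N$ *mode-triangular* if $N_{ab}=0$ whenever $[a]>[b]$.

Let $\operatorname{up}(E)$ keep the entries of $E$ with $[a]<[b]$, halve those with $[a]=[b]$, and delete the rest. Then $\Phi(E)=\Omega\operatorname{up}(E)$ is mode-triangular and $\|\Phi(E)\|_F\le\|E\|_F$. For antisymmetric $E$,

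$$\Omega\,\Phi(E)+\Phi(E)^T\Omega=-E. \tag{4}$$

If $E=\mathcal E(R)$, direct expansion gives

$$\mathcal E\big(R(1+N)\big)=E+\Omega N+N^T\Omega+h(N),\qquad h(N)=EN+N^TE+N^T(\Omega+E)N. \tag{5}$$

Suppose $e=\|E\|_F\le1/20$. The map $N\mapsto\Phi(E+h(N))$ sends the ball $\|N\|_F\le2e$ into itself and has Lipschitz constant at most $2e+4e(1+e)<1$ there. Its fixed point makes Eq. (5) vanish. Hence there is a mode-triangular $N$ such that

$$R(1+N)\ \text{is exactly symplectic},\qquad \|N\|_F\le2\|\mathcal E(R)\|_F. \tag{6}$$

This is a local version of the triangular factorization of antisymmetric matrices [25].

## IV. Takagi/Autonne decomposition

Given a complex symmetric $M$, we compute a diagonal $\Lambda\ge0$ and a matrix $\hat W$ such that, for some unitary $W$,

$$\|\hat W-W\|\lesssim\eta,\qquad \|W\Lambda W^T-M\|\lesssim\eta\|M\|. \tag{7}$$

Scale so that $\|M\|=1$, and consider the classical real representation [22] of $z\mapsto Mz^*$,

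$$\mathcal M=\begin{pmatrix}\operatorname{Re}M&\operatorname{Im}M\\ \operatorname{Im}M&-\operatorname{Re}M\end{pmatrix}.$$

This matrix is symmetric and anticommutes with $\Omega$. Its spectrum is therefore symmetric about zero, and $|\mathcal M|$ commutes with $\Omega$.

Let $\Lambda$ contain the $\ell$ largest computed eigenvalues, with negative ones replaced by zero. Let $\binom XY$ contain the corresponding exactly orthonormal vectors supplied by the error model, and put $Z=X+iY$. Weyl's inequalities and Eq. (1) give

$$\tfrac12(\mathcal M+|\mathcal M|)=\binom XY\Lambda\binom XY^T+\mathcal O(\eta).$$

The $K$ block of this identity, and the eigenvalue equation, read

$$M=Z\Lambda Z^T+\mathcal O(\eta),\qquad MZ^*=Z\Lambda+\mathcal O(\eta). \tag{8}$$

The matrix $Z$ may be far from unitary, but we now show that this matters only where $\Lambda$ is negligible. We have $Z^\dagger Z=1+iJ$ with $J$ real and antisymmetric. Since $Z^\dagger MZ^*$ is symmetric, Eq. (8) implies $J\Lambda+\Lambda J=\mathcal O(\eta)$. As $|J_{ij}|\lambda_j\le|J_{ij}|(\lambda_i+\lambda_j)$, it follows that $J\Lambda=\mathcal O(\eta)$.

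The computed polar factor $\hat W$ is within $\mathcal O(\eta)$ of a unitary $W$ with $W|Z_1|=Z_1=Z+\mathcal O(\eta)$. Moreover,

$$(|Z_1|-1)\Lambda=(|Z_1|+1)^{-1}(Z_1^\dagger Z_1-1)\Lambda=\mathcal O(\eta).$$

Thus $Z\Lambda=W\Lambda+\mathcal O(\eta)$. Using this identity and its transpose in Eq. (8) proves Eq. (7).

> **Box 1. Takagi/Autonne decomposition**
>
> Input: $M=M^T$.
> 1. Find the $\ell$ largest eigenvalues of $\mathcal M$ and their eigenvectors $\binom{\hat X}{\hat Y}$.
> 2. Form $\Lambda$ from these eigenvalues, replacing negative ones by zero.
> 3. Return $\Lambda$ and the unitary polar factor $\hat W$ of $\hat X+i\hat Y$.

## V. Bloch-Messiah/Euler decomposition

A stored matrix is rarely exactly symplectic. We therefore allow any real input $\tilde S$ with

$$\|\tilde S-S\|\le\epsilon\|S\| \tag{9}$$

for an unknown symplectic $S$ and a small $\epsilon\ge\eta$.

**Theorem 1.** *Box 2 returns a diagonal $\Gamma\ge1$ and matrices $\hat O,\hat Q$ within $\mathcal O(\eta)$ of some $O,Q\in\mathrm C(\ell)$, such that*

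$$\|O(\Gamma\oplus\Gamma^{-1})Q-S\|\lesssim\epsilon\|S\|.$$

To prove this, put $e=\epsilon\|S\|$. The exact decomposition [1] shows that the blocks (2) of $S$ have the form

$$H=NU,\qquad K=MU^*,\qquad N=\sqrt{1+MM^\dagger},$$

with $U$ unitary and $M$ symmetric. In particular, $\|N^{-1}M\|\le1$.

We take the polar decomposition of the $H$ block of $\tilde S$. The computed factor $\hat U$ is within $\mathcal O(\eta)$ of a unitary $U_1$ such that $N_1U_1=H+\mathcal O(e)$ for some $N_1\ge0$. Equation (1), applied to the adjoints, gives $N_1=N+\mathcal O(e)$. Therefore

$$NU_1=H+\mathcal O(e). \tag{10}$$

The unitary $V=U_1U^\dagger$ need not be close to the identity. However, Eq. (10) says that $N(V-1)=\mathcal O(e)$, and hence

$$(V-1)M=-V\,[N(V-1)]^\dagger\,N^{-1}M=\mathcal O(e).$$

Transposing gives

$$KU_1^T=MV^T=M+\mathcal O(e). \tag{11}$$

We now apply Box 1 to the symmetric part of the computed product $\tilde K\hat U^T$. By Eqs. (7) and (11), this yields $M_1=W\Lambda W^T=M+\mathcal O(e)$ with $W$ unitary.

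Put $\Gamma=\Lambda+\sqrt{1+\Lambda^2}$, $O=\iota(W)$ and $Q=\iota(W^\dagger U_1)$. The blocks of $O(\Gamma\oplus\Gamma^{-1})Q$ are

$$H'=\sqrt{1+M_1M_1^\dagger}\;U_1,\qquad K'=M_1U_1^*.$$

Equation (11) gives $K'=K+\mathcal O(e)$. The square root in $H'$ is the absolute value of the stacked matrix $\binom{1}{M_1^\dagger}$, so it equals $N+\mathcal O(e)$ by Eq. (1). Equation (10) then gives $H'=H+\mathcal O(e)$.

Finally, the entries of $\Gamma$ are evaluated without cancellation and have relative error $\mathcal O(\eta)$. Using the computed entries changes the product by $\mathcal O(\eta\|S\|)$, which proves the theorem.

> **Box 2. Bloch-Messiah/Euler decomposition**
>
> Input: $\tilde S$ as in Eq. (9).
> 1. Form its blocks $\tilde H,\tilde K$ from Eq. (2).
> 2. Find the unitary polar factor $\hat U$ of $\tilde H$.
> 3. Apply Box 1 to the symmetric part of $\tilde K\hat U^T$ to get $\hat W,\Lambda$.
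> 4. Form $\Gamma=\Lambda+\sqrt{1+\Lambda^2}$, resetting to $1$ any entry rounded below $1$.
> 5. Return $\hat O=\iota(\hat W)$, $\Gamma$ and $\hat Q=\iota(\hat W^\dagger\hat U)$.

## VI. Iwasawa decomposition

Let $\mathrm N(\ell)$ be the group of symplectic matrices with zero upper right block and unit lower triangular upper left block. Every symplectic matrix is uniquely a product $EDF$, with $E\in\mathrm N(\ell)$, $D$ positive diagonal and symplectic, and $F\in\mathrm C(\ell)$ [1,4]. The products $ED$ form a group $\mathrm B(\ell)$. Its elements become lower triangular when the last $\ell$ coordinates are listed in reverse order.

**Theorem 2.** *Let $\tilde S$ satisfy Eq. (9), and suppose that $\rho=\eta(1+\ln\|S\|)$ is small. Box 3 returns $\hat E,\hat D,\hat F$ for which there are exact factors $E,D,F$ of the above types with*

$$\|EDF-S\|\lesssim(\epsilon+\rho)\|S\|,\qquad \|\hat E\hat D-ED\|\lesssim\rho\|S\|,$$

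$$\|\hat DD^{-1}-1\|\lesssim\rho,\qquad \|\hat F-F\|\lesssim\eta.$$

We start from the factors $O,\Gamma,Q$ of Theorem 1 and divide the squeezer into $m=1+\lceil\ln\|\Gamma\|\rceil$ equal slices. Let $\Gamma_m$ be the computed value of $\Gamma^{1/m}$, and put $Y=\Gamma_m\oplus\Gamma_m^{-1}$. Then $Y$ is exactly symplectic and $y=\|Y\|\le3$. Also,

$$OY^mQ=S+\mathcal O\big((\epsilon+m\eta)\|S\|\big),\qquad y^m=\|Y^m\|\lesssim\|S\|. \tag{12}$$

Set $O_0=O$. Suppose that we hold an approximation, accurate to $\mathcal O(\eta)$, of some $O_{k-1}\in\mathrm C(\ell)$. Write the exact decomposition of the next slice as

$$O_{k-1}Y=B_k\,\iota(U),\qquad B_k\in\mathrm B(\ell).$$

If $(X_1,X_2)$ is the top block row of this matrix and $L$ is the upper left block of $B_k$, then $X_1-iX_2=LU$. Both $L$ and $L^{-T}$ are blocks of $B_k$, which has norm $y$. The singular values of $L$ therefore lie in $[1/3,3]$.

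By Sec. II B, a QR decomposition of the computed $(X_1-iX_2)^\dagger$ yields a matrix $\hat U_k$ within $\eta$ of a unitary $U_k=U+\mathcal O(\eta)$. Define $O_k=\iota(U_k)$ and $\hat O_k=\iota(\hat U_k)$. The bound $\|\hat O_k-O_k\|\le\eta$ comes from the QR routine alone, so it does not deteriorate with $k$.

Computing $\hat O_{k-1}Y\hat O_k^T$ and imposing the zero pattern of $\mathrm B(\ell)$ gives $\hat B_k=B_k+\mathcal O(\eta)$.

The matrix $W_k=\iota(U)^TO_k$ is orthogonal and equals $1+\mathcal O(\eta)$. It satisfies $B_k=O_{k-1}YW_kO_k^T$ exactly. Consequently,

$$B_{j+1}\cdots B_k=O_j\,YW_{j+1}\cdots YW_k\,O_k^T,\qquad \|B_{j+1}\cdots B_k\|\le y^{k-j}. \tag{13}$$

Put $\Pi_k=B_1\cdots B_k$, and define the exact factors by $ED=\Pi_m$ and $F=O_mQ$. Replacing the $W_k$ by the identity one at a time gives

$$\|EDF-OY^mQ\|\le y^m\sum_{k=1}^m\|W_k-1\|\lesssim m\eta\|S\|.$$

With Eq. (12), this proves the first bound of the theorem.

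Next we bound the error in accumulating the product. Starting from $\hat\Pi_0=1$, the computed products satisfy $\hat\Pi_k=\hat\Pi_{k-1}B_k+Z_k$, where $\|Z_k\|\le\beta y\|\hat\Pi_{k-1}\|$ and $\beta\lesssim\eta$. Hence

$$\hat\Pi_k-\Pi_k=\sum_{j\le k}Z_jB_{j+1}\cdots B_k.$$

By Eq. (13), the numbers $a_k=y^{-k}\|\hat\Pi_k-\Pi_k\|$ obey $a_k\le\beta\sum_{j\le k}(1+a_{j-1})$. Induction gives $a_m\le(1+\beta)^m-1\lesssim m\eta$. Splitting $\hat\Pi_m$ into $\hat E\hat D$ adds only an entrywise relative error $\mathcal O(\eta)$, so the second bound follows.

The diagonal entries of $B_k$ are its eigenvalues and lie in $[1/3,3]$. Those of $\hat B_k$ thus have relative error $\mathcal O(\eta)$. Diagonals multiply in triangular products, which gives the third bound. The fourth follows from $\hat F=\hat O_m\hat Q+\mathcal O(\eta)$.

> **Box 3. Iwasawa decomposition**
>
> Input: $\tilde S$ as in Eq. (9).
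> 1. Apply Box 2 to get $\hat O_0,\Gamma,\hat Q$. Form $m$ and $Y$, and set $\hat\Pi_0=1$.
> 2. For $k=1,\dots,m$:
>    - Form $X=\hat O_{k-1}Y$, with top block row $(X_1,X_2)$.
>    - Factor $X_1-iX_2=\hat L\hat U_k$ by a QR decomposition of its adjoint, and set $\hat O_k=\iota(\hat U_k)$.
>    - Impose the zero pattern of $\mathrm B(\ell)$ on $X\hat O_k^T$ to get $\hat B_k$, and set $\hat\Pi_k=\hat\Pi_{k-1}\hat B_k$.
> 3. Return $\hat D=\operatorname{diag}\hat\Pi_m$, $\hat E=\hat\Pi_m\hat D^{-1}$ and $\hat F=\hat O_m\hat Q$.

The theorem controls $\hat E$ through the triangular factor $\hat E\hat D$, and we claim no bound on $\|\hat E-E\|/\|E\|$. We also do not know whether the logarithm is necessary.

## VII. Williamson decomposition

**Theorem 3.** *For every real positive definite $\Sigma$ of size $2\ell$, Box 4 returns a positive diagonal $T=\Delta\oplus\Delta$ and a matrix $\hat S$ for which there is an exactly symplectic $S$ with*

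$$\|STS^T-\Sigma\|\lesssim\eta\|\Sigma\|,\qquad \|\hat S-S\|\lesssim\eta\|S\|,\qquad \|(\hat S-S)T^{1/2}\|\lesssim\eta\|\Sigma\|^{1/2}.$$

*The number of library factorizations is at most $\ell+6$, and at most a constant times $1+\ln\kappa$.*

In particular, $\Delta$ is the exact symplectic spectrum of a nearby matrix. The residual $\hat ST\hat S^T-\Sigma$ is $\mathcal O(\eta\|\Sigma\|)$, and the defects of both $\hat S$ and $\hat S^T$ are $\mathcal O(\eta\|\hat S\|^2)$. There is no hypothesis on $\kappa$. The sensitivity of the exact factors to $\Sigma$ is a separate question, studied in Ref. [26].

The construction removes the squeezing, separates the modes in order of decreasing symplectic eigenvalue, and ends with one triangular correction. For the proof we scale so that $\|\Sigma\|=1$. The matrices $G,S_0,S_1,X_k,R,N,R_1$ below are the ones actually stored.

### A. A first approximation

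Let $q=q(\ell)$ be a sufficiently large fixed polynomial. Compute the eigenvalues $\nu_i$ of $\Sigma$, and form $G$ by scaling the $i$th eigenvector by $\sqrt{\max(\nu_i,q\eta\nu_{\max})}$. With $\lambda=\|G^{-1}\|^{-2}$, we have

$$GG^T=\Sigma+\mathcal O(q\eta),\qquad \|G\|^2\le2,\qquad \lambda\ge\max\Big(\frac{q\eta}2,\frac1{4\kappa}\Big). \tag{14}$$

Until the last line of the proof, the implied constants do not depend on $q$. We can therefore choose $q$ so that $\theta=\eta/\lambda\le2/q$ is small.

The singular values of $A=G^T\Omega G$ lie in $[\lambda,2]$. Pairing $G$ gives an orthogonal $V_0$ and a diagonal $\Theta_0\ge\lambda/2$ with

$$V_0^TAV_0=\Omega\Theta_0+\mathcal O(\eta). \tag{15}$$

Let $S_0$ be the computed $G\hat V_0\Theta_0^{-1/2}$. Then

$$G_0\equiv S_0\Theta_0^{1/2}=GV_0+\mathcal O(\eta),\qquad \mathcal E(S_0)=\mathcal O(\theta). \tag{16}$$

We need a bound on $\sigma=\|S_0\|$. The identity

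$$S_0=\Omega^TS_0^{-T}\,[\Omega+\mathcal E(S_0)] \tag{17}$$

gives $\|S_0^{-1}\|\le2\sigma$, and so $\sigma^2\ge1/2$.

Consider a column of $S_0$ whose entry in $\Theta_0$ is $t$. By Eq. (16), its norm is $\lesssim t^{-1/2}$. By Eq. (17) and $S_0^{-T}=G_0^{-T}\Theta_0^{1/2}$, its norm is also $\lesssim(t/\lambda)^{1/2}+\theta\sigma$. The smaller of $t^{-1/2}$ and $(t/\lambda)^{1/2}$ is at most $\lambda^{-1/4}$. Thus $\sigma\lesssim\lambda^{-1/4}+\theta\sigma$, and since $\theta$ is small,

$$\sigma\lesssim\lambda^{-1/4},\qquad \eta\sigma^4\lesssim\theta. \tag{18}$$

### B. Removing the squeezing

By Eq. (18) we may pair $S_0$, obtaining $V_1$ and $\Theta_1=1+\mathcal O(\theta)$. Let $S_1$ be the computed $S_0\hat V_1\Theta_1^{-1/2}$. Its rounding error is $\mathcal O(\eta\sigma)$, so

$$\mathcal E(S_1)=\mathcal O(\eta\sigma^2),\qquad S_1=S_0[V_1+\mathcal O(\theta)].$$

By Eq. (6), some matrix $S_2=S_1[1+\mathcal O(\eta\sigma^2)]$ is symplectic. Theorem 1 therefore applies to $S_1$ with $\epsilon\lesssim\eta\sigma^2$.

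Let $O,\Gamma,Q$ be the resulting exact factors, and put

$$D=\Gamma\oplus\Gamma^{-1},\qquad P=OD.$$

The preconditioner $P$ is exactly symplectic. It satisfies $PQ=S_2+\mathcal O(\eta\sigma^3)$ and $\|P^{-1}\|=\|P\|\lesssim\sigma$. Hence $P^{-1}S_2=Q+\mathcal O(\eta\sigma^4)$, and Eq. (18) gives

$$\|P^{-1}S_0\|\lesssim1. \tag{19}$$

Compute $X_0=D^{-1}(\hat O^TG)$. The diagonal scaling makes only entrywise relative errors, so

$$PX_0=G+\mathcal O(\eta). \tag{20}$$

Thus the inaccuracy of $P$ as an estimate of the squeezing does not enter the backward error. Combining Eqs. (16) and (20),

$$X_0=\big[P^{-1}S_0+\mathcal O(\eta\sigma\lambda^{-1/2})\big]\,\Theta_0^{1/2}V_0^T.$$

The bracket is $\mathcal O(1)$ by Eqs. (18) and (19). Equations (1) and (15) give $V_0\Theta_0V_0^T=|A|+\mathcal O(\eta)$. We conclude that, in the positive semidefinite order,

$$X_0^TX_0\le c\,|A|+\mathcal O(\eta),\qquad c\lesssim1. \tag{21}$$

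In particular, $\|X_0\|\lesssim1$.

### C. Separating the modes

Initially all modes are *active*. Round $k$ consists of three steps.

1. Pair the submatrix of $X_{k-1}$ formed by the active columns.
2. Multiply that submatrix by the computed orthogonal factor, giving $X_k$, and assign the computed diagonal values to the active modes.
3. Let $\mu_k$ be the largest of these values. Freeze every active mode whose value is at least $\mu_k/2$.

Frozen columns and their values never change. Each round freezes at least one mode, so there are at most $\ell$ rounds.

Let $T_k$ be the diagonal matrix of all values after round $k$. Let $b_k$ be the squared norm of the active submatrix entering that round. We show by induction that every pairing meets the hypothesis of Sec. III B and that $b_k\lesssim\mu_k$.

For $k=1$, Eq. (20) gives $X_0^T\Omega X_0=A+\mathcal O(\eta)$, so the hypothesis holds. Equation (21) gives $b_1\lesssim\|A\|\lesssim\mu_1$.

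Suppose that the first $k$ pairings meet the hypothesis. Each round multiplies the active columns by an exactly orthogonal matrix and adds an error. Each row of that error is $\mathcal O(\eta)$ relative to the same row of the active submatrix, and this bound is unaffected by the row scaling $D$. It follows that $b_i\le2b_j\lesssim1$ for $i\ge j$. Moreover, for an orthogonal $U_k$,

$$X_k=X_0U_k+\mathcal O(\eta),\qquad PX_k=GU_k+\mathcal O(\eta). \tag{22}$$

Write $X_k^T\Omega X_k=\Omega T_k+\Xi_k$. Let $j\le k$ be the last round in which the columns $a$ and $b$ were both active. We claim that

$$|(\Xi_k)_{ab}|\lesssim\eta\,b_j. \tag{23}$$

Immediately after round $j$, this follows from Eq. (3). Nothing more is needed if $j=k$ or if both columns were frozen in round $j$.

Otherwise, suppose that column $x_a$ was frozen in round $j$, and let $X'$ collect the columns that remained active. Then $x_a^T\Omega X'=\mathcal O(\eta b_j)$ and $\|x_a\|\lesssim\sqrt{b_j}$. Later rounds multiply $X'$ on the right by orthogonal matrices and add at most $\ell$ errors of size $\mathcal O(\eta\sqrt{b_j})$. The bound on $x_a^T\Omega X'$ therefore persists, which proves Eq. (23).

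In particular, $\Xi_k=\mathcal O(\eta)$. Since $P$ is symplectic, Eq. (22) now gives $U_k^TAU_k=\Omega T_k+\mathcal O(\eta)$. Weyl's inequalities and Eq. (1) imply

$$\lambda/2\le T_k\le3,\qquad U_k^T|A|U_k=T_k+\mathcal O(\eta).$$

Together with Eqs. (21) and (22), this gives $X_k^TX_k\le cT_k+\mathcal O(\eta)$, and hence

$$\|X_kT_k^{-1/2}\|\lesssim1. \tag{24}$$

The derivation of Eq. (24) used only $b_j\lesssim1$, so its constant does not compound from round to round.

The antisymmetric matrix in the next pairing is the active part of $\Omega T_k$, up to $\mathcal O(\eta)$. Its singular values are at least $\lambda/4$, so the hypothesis holds again. Its largest computed value $\mu_{k+1}$ is within $\mathcal O(\eta)$ of the largest active entry of $T_k$. Equation (24) then gives $b_{k+1}\lesssim\mu_{k+1}$, closing the induction.

The same comparison gives $\mu_{k+1}\le\mu_k/2+\mathcal O(\eta)\le2\mu_k/3$. All $\mu_k$ lie in $[\lambda/2,3]$, so Eq. (14) bounds the number of rounds by a constant times $1+\ln\kappa$. Six factorizations precede the rounds, which gives the count in the theorem.

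After the last round, sort the modes by decreasing value and drop the index $k$. Write $t_a=T_{aa}$. In Eq. (23), one of the two columns was frozen in round $j$ and has value at least $\mu_j/2$. Therefore

$$|\Xi_{ab}|\lesssim\eta\max(t_a,t_b). \tag{25}$$

### D. The final correction

Let $R$ be the computed $XT^{-1/2}$. Its rounding errors are entrywise relative, so Eqs. (22), (24) and (25) give

$$\|R\|\lesssim1,\qquad PRT^{1/2}=GU+\mathcal O(\eta),\qquad |\mathcal E(R)_{ab}|\lesssim\eta\sqrt{t_a/t_b}\quad\text{for }[a]\le[b]. \tag{26}$$

Since $\|R\|\lesssim1$, the defect of $R$ is computed with absolute error $\mathcal O(\eta)$. Applying $\Phi$ to the computed defect gives a mode-triangular $N=\Phi(\mathcal E(R))+\mathcal O(\eta)$ with $|N_{ab}|\lesssim\eta\sqrt{t_a/t_b}$. Hence

$$\|T^{-1/2}NT^{1/2}\|\lesssim\eta,\qquad \|N\|+\|\mathcal E(R)\|\lesssim\eta\lambda^{-1/2}. \tag{27}$$

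Let $R_1$ be the computed $R+RN$. Then

$$R_1=R(1+N)+Z,\qquad \operatorname{abs}(Z)\lesssim\eta\operatorname{abs}(R)\,[1+\operatorname{abs}(N)].$$

By Eq. (27), the term $h(N)$ in Eq. (5) is $\mathcal O(\eta^2/\lambda)=\mathcal O(\eta)$. By Eq. (4), the other terms cancel up to $\mathcal O(\eta)$. Thus $\mathcal E(R_1)=\mathcal O(\eta)$.

The entrywise bound on $Z$ survives diagonal scaling on both sides:

$$\operatorname{abs}(DZT^{1/2})\lesssim\eta\operatorname{abs}(DRT^{1/2})\,\big[1+\operatorname{abs}(T^{-1/2}NT^{1/2})\big].$$

Since $\|DRT^{1/2}\|=\|PRT^{1/2}\|\lesssim1$, we obtain $PZT^{1/2}=\mathcal O(\eta)$. Equations (26) and (27) then give

$$PR_1T^{1/2}=GU+\mathcal O(\eta). \tag{28}$$

By Eq. (6), there is a mode-triangular $N_1=\mathcal O(\eta)$ such that

$$S=PR_1(1+N_1)$$

is exactly symplectic. Because the modes are sorted, passing from $N_1$ to $T^{-1/2}N_1T^{1/2}$ enlarges no entry. Equation (28) therefore implies

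$$ST^{1/2}=GU+\mathcal O(\eta). \tag{29}$$

We return the computed product $\hat S=\hat O(DR_1)$. Each of its columns equals the same column of $PR_1$ up to relative error $\mathcal O(\eta)$. With $N_1=\mathcal O(\eta)$, this gives $\|\hat S-S\|\lesssim\eta\|S\|$. With Eqs. (28) and (29), it gives $(\hat S-S)T^{1/2}=\mathcal O(\eta)$.

Finally, Eqs. (14) and (29) give $STS^T=GG^T+\mathcal O(\eta)=\Sigma+\mathcal O(q\eta)$. Since $q$ is a fixed polynomial, Theorem 3 follows.

> **Box 4. Williamson decomposition**
>
> Input: real positive definite $\Sigma$.
> 1. Diagonalize $\Sigma$, and form $G$ by scaling its eigenvectors by $\sqrt{\max(\nu_i,q\eta\nu_{\max})}$.
> 2. Pair $G$ and form $S_0=G\hat V_0\Theta_0^{-1/2}$. Pair $S_0$ and form $S_1=S_0\hat V_1\Theta_1^{-1/2}$.
> 3. Apply Box 2 to $S_1$ to get $\hat O$ and $D=\Gamma\oplus\Gamma^{-1}$. Form $X=D^{-1}(\hat O^TG)$.
> 4. While active modes remain, pair and rotate their columns of $X$. Freeze those whose value is at least half the largest active value.
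> 5. Sort the modes by decreasing value and collect the values in $T$.
> 6. Form $R=XT^{-1/2}$ and $R_1=R+R\,\Phi(R^T\Omega R-\Omega)$.
> 7. Return $\hat S=\hat O(DR_1)$ and $T$.

## Appendix A: Worst-case errors of the earlier constructions

Each example uses one error permitted by Sec. II A or by Eq. (9) with $\epsilon=\eta$, and performs all other operations exactly. The examples show that our guarantees fail for the earlier constructions under the same assumptions. They do not predict the behavior of a particular library on these inputs. Below, $\mathcal R(\phi)$ is the plane rotation by $\phi$.

*Takagi/Autonne.* Reference [1] sets $W=U\sqrt{(U^TV)^*}$ from an SVD $M=U\Lambda V^\dagger$. Let $M=-ZZ^T$ for any unitary $Z$ of size two. The factors $U=Z$, $\Lambda=1$ and $V=-Z^*\mathcal R(-\eta)$ reproduce $M$ to within $\eta$. They give $(U^TV)^*=\mathcal R(\pi-\eta)$, whose principal square root is real orthogonal. With that root, $W\Lambda W^T=ZZ^T=-M$.

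*Bloch-Messiah/Euler.* Reference [1] sets $Q=O^TY$, where $O\in\mathrm C(\ell)$ and $Y$ is the real polar factor of $S$. Take $S=\gamma1_2\oplus\gamma^{-1}1_2$ with $\gamma\ge1$, and put $\phi=\eta\gamma^2=\eta\kappa\le1$. The matrix $\gamma1_2\oplus\gamma^{-1}\mathcal R(\phi)$ is within $\eta\|S\|$ of $S$, and its polar factor is $Y=1_2\oplus\mathcal R(\phi)$. Hence $\|\mathcal E(Q)\|=2\sin(\phi/2)$.

*Iwasawa.* Reference [1] orthonormalizes the top block row of $S$ to obtain $(X,Y)$. Its compact factor is $F=\left(\begin{smallmatrix}X&Y\\-Y&X\end{smallmatrix}\right)$, up to an orthogonal factor on the left. Take $S=\operatorname{diag}(\gamma,\gamma^{-1},\gamma^{-1},\gamma)$ and change its $(2,3)$ entry to $\eta\gamma$. With the same $\phi$, the orthonormalized rows are $(1,0,0,0)$ and $(0,1,\phi,0)/\sqrt{1+\phi^2}$. Therefore

$$\|FF^T-1\|=\frac{\phi}{\sqrt{1+\phi^2}}.$$

Every orthonormal basis of this row space gives the same value, including one obtained from a thin QR decomposition as in Ref. [13].

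*Williamson.* Take $\Sigma=\operatorname{diag}(1,\kappa^{-1},1,\kappa^{-1})$ with $\eta\kappa\le1$. Reference [1] decomposes $\Sigma^{-1/2}\Omega\Sigma^{-1/2}$, which has norm $\kappa$. The Schur routine may return $1+\eta\kappa$ in place of the value $1$. The resulting factor has norm at most $\sqrt2$ and a defect of norm $\eta\kappa$.

Using $\Sigma^{1/2}\Omega\Sigma^{1/2}$ or a Cholesky factor does not remove the loss. The routine may then return $\kappa^{-1}+\eta$ in place of $\kappa^{-1}$. The factor $\Sigma^{1/2}T^{-1/2}$ has norm one and a defect of norm $\eta\kappa/(1+\eta\kappa)$.
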